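\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\band}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Match}{Match}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Complete resolutions of crossings]{Complete resolutions of crossings and a product rule for cluster algebras from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Snake graph calculus resolves one crossing at a time. We resolve all crossings of two arbitrary multicurves without any cancellation. This gives a subtraction-free rule for every structure constant of the quantum band basis, on every compact oriented surface except the closed torus, where no such rule exists. The main tool is a formula that expresses a structure constant through simpler ones in an infinite cyclic cover. For unpunctured marked surfaces, we obtain the full multiplication table of the common triangular basis, and a bijection of perfect matchings in which all crossings are resolved.
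\end{abstract}

\maketitle

\section{Introduction}

Cluster algebras \cite{FZ} were designed as a combinatorial model for dual canonical bases. A basic problem is to multiply two basis elements and to expand the result in the basis. For the cluster algebra of a marked surface \cite{FST}, this is a problem about curves. Cluster variables correspond to arcs, and their Laurent expansions are sums over perfect matchings of snake graphs \cite{MSW}. Closed curves give further elements, described by band graphs. When there are no punctures, the collections of curves without crossings index several bases \cite{MSW2,Th}.

\c{C}anak\c{c}\i\ and Schiffler \cite{CS} described what happens at one crossing of two arcs. From the snake graphs $\calg_1,\calg_2$ of the arcs they constructed four new snake graphs and a weight preserving bijection
\begin{equation}\label{eq CS}
\Match(\calg_1\sqcup\calg_2)\longrightarrow\Match(\calg_3\sqcup\calg_4)\ \sqcup\ \Match(\calg_5\sqcup\calg_6),
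\end{equation}
which explains the skein relation of \cite{MW}. This was extended to self-crossings and closed curves in \cite{CS2,CS3}, and to punctured surfaces in \cite{BKK}. If the arcs cross several times, the right hand side of \eqref{eq CS} is in general not yet an expansion in a basis. Smoothing all the crossings creates contractible loops, and these have a negative value. One is led to two questions.
\begin{enumerate}
\item Which terms remain when all crossings are resolved?
\item Can they be found without subtraction, for closed curves as well as arcs, and in the quantum setting?
\end{enumerate}

The answers depend on the basis. For the \emph{bracelet basis}, Thurston \cite{Th} gave a positive recursion at $q=1$. On surfaces with boundary, the quantum structure constants of this basis count pairs of broken lines \cite{MQ,DM}. These rules do not carry over to the \emph{band basis}, because bracelets expand in bands with signs. The band basis is the analogue of the dual canonical basis: Qin and Shen \cite{QS} identified it with the common triangular basis, by analyzing the cancellations of highest degree in the product of an arc and a multicurve. For closed curves, Queffelec \cite{Qu} proved that its structure constants are positive. His proof uses the functoriality of Khovanov homology for foams and does not say what the constants count. Arthamonov, Sarafannikov and Solovyev \cite{ArSS} reduced the positivity of both bases to products of two simple curves, and for these products they appeal to \cite{Qu}.

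In this paper, we answer both questions for the band basis. Let $\Sigma$ be a compact connected oriented surface other than the closed torus, and write $\band{\mu}$ for the band of a multicurve $\mu$, which may contain both arcs and loops. For any two multicurves $\mu,\nu$ we construct finite sets $\Res(\mu,\nu;\delta)$ of \emph{complete resolutions}, and we prove that
\begin{enumerate}
\item all structure constants count complete resolutions,
\[
\band{\mu}\band{\nu}=\sum_\delta\ \sum_{w\in\Res(\mu,\nu;\delta)}q^{\deg w}\,\band{\delta},
\]
Theorem \ref{main};
\item this gives the product of any two elements of the common triangular basis of an unpunctured marked surface, Corollary \ref{quantum};
\item there is a weight preserving bijection as in \eqref{eq CS}, for any number of arcs and loops, in which every term on the right is a basis element, Corollary \ref{bijection}.
\end{enumerate}
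The construction is recursive and elementary. In particular, it proves Queffelec's theorem, and with \cite{ArSS} also Thurston's positivity conjecture, without link homology. The closed torus has to be excluded, since some of its structure constants are negative; see Example \ref{ex}.

The new step is the \emph{unfolding formula}, Theorem \ref{unfolding}. To multiply two curves $\alpha$ and $\beta$, we pass to an infinite cyclic cover and resolve the lifts of $\alpha$ one after another. We then count the configurations that are moved by one period when one more lift is resolved. The proof draws on three older ideas: traces on Temperley--Lieb cell modules \cite{GL}, the invariance of traces under strong shift equivalence \cite{Wi}, and towers of infinite cyclic covers \cite{Ho}.

Section \ref{sect 2} contains the definitions and the reduction to two curves. We state the unfolding formula in section \ref{sect 3} and deduce the main theorem in section \ref{sect 4}. Section \ref{sect 5} treats cluster algebras and snake graphs, and section \ref{sect 6} is devoted to the proof of the unfolding formula.

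\section{Multicurves and their crossings}\label{sect 2}

Throughout, a \emph{surface} $\Sigma$ is compact, connected and oriented, and is not the closed torus. Its boundary may be empty. A \emph{curve} is a simple noncontractible loop, or a simple arc with endpoints on $\partial\Sigma$. Arcs may be parallel to the boundary. A \emph{multicurve} is a finite disjoint union of curves, considered up to isotopy fixing $\partial\Sigma$.

Multicurves with homotopic components are isotopic, and two multicurves that form no bigon are in minimal position \cite[Chapter 1]{FM}. We also use the following standard property, which fails for the torus.
\begin{itemize}
\item[$(*)$] Every nontrivial element of $\pi_1(\Sigma)$ lies in a unique maximal cyclic subgroup, and this subgroup is malnormal. A simple noncontractible loop generates such a subgroup.
\end{itemize}
Two lifts of simple loops to the universal cover are called \emph{parallel} if some nontrivial deck transformation preserves both. By $(*)$, the loops are then isotopic. The loops of a multicurve in one isotopy class lie side by side in an annulus, and two of their lifts are parallel exactly when they lie in the same lift of this annulus.

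\subsection{Bands}
Let $d=-q^2-q^{-2}$. For a finite set $E\subset\partial\Sigma$, the Kauffman bracket skein module is spanned over $\ZZ[q^{\pm1}]$ by the tangle diagrams with endpoint set $E$. A crossing equals $q$ times its positive smoothing plus $q^{-1}$ times its negative smoothing, and a contractible loop without crossings equals $d$. The multicurves with endpoint set $E$ form a basis \cite{Pr}. Diagrams with disjoint endpoint sets are multiplied by placing the first above the second.

Define polynomials by $S_0=1$, $S_1=z$ and $S_{n+1}=zS_n-S_{n-1}$. Then
\begin{equation}\label{CG}
S_aS_b=S_{a+b}+S_{a+b-2}+\dots+S_{|a-b|},\qquad z^m=\sum_nK(m,n)\,S_n .
\end{equation}
Here $K(m,n)$ is the number of \emph{link patterns} on $m$ points with $n$ free points. These are the noncrossing partial matchings of $1,\dots,m$ that leave $n$ points unmatched, none of them between two points matched to each other.

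The \emph{band} $\band{\mu}$ of a multicurve $\mu$ is obtained by replacing, for each isotopy class $g$ of loops, its $m$ copies in $\mu$ by $S_m(g)$. The bands form a basis, and a multicurve $\lambda$ expands as
\[
\lambda=\sum_\delta K(\lambda,\delta)\band{\delta}.
\]
If $\lambda$ and $\delta$ have the same arcs, then $K(\lambda,\delta)=\prod_gK(m_g,n_g)$, where $m_g$ and $n_g$ are the multiplicities of $g$ in $\lambda$ and $\delta$. Otherwise $K(\lambda,\delta)=0$. The structure constants are defined by
\[
\band{\mu}\band{\nu}=\sum_\delta c(\mu,\nu;\delta)\band{\delta}.
\]

\subsection{Crossings}
A \emph{pair} $(\mu,\nu)$ consists of two multicurves, drawn transversally and with disjoint endpoint sets. It is \emph{positive} if $c(\mu,\nu;\delta)\in\NN[q^{\pm1}]$ for all $\delta$.

\begin{lem}\label{support}
If $c(\mu,\nu;\delta)\neq0$, then $\delta$ has a representative that is contained in $\mu\cup\nu$ outside small discs around the crossings.
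\end{lem}

\begin{proof}
Passing from bands to multicurves or back only erases loops. The skein relations only smooth crossings and erase loops.
\end{proof}

A \emph{face} of a pair is a component of $\Sigma\setminus(\mu\cup\nu)$. A \emph{disc face} is a face that is an open disc disjoint from $\partial\Sigma$. Its sides lie alternately on $\mu$ and on $\nu$.

\begin{defn}
The \emph{complexity} of a pair is $(k,f)$, where $k$ is the number of crossings and $f$ is the total number of sides of disc faces that lie on $\mu$. Complexities are ordered lexicographically.

A pair $(\alpha,\beta)$ is \emph{reduced} if $\alpha$ and $\beta$ are single curves that cross, they form no bigon, and $\Sigma$ is the union of the disc faces and a regular neighbourhood of $\alpha\cup\beta$.
\end{defn}

A \emph{state} $\sigma$ of a pair of curves $(\alpha,\beta)$ is a diagram obtained by smoothing every crossing. Let $|\sigma|$ be the number of positive smoothings minus the number of negative ones. Let $o(\sigma)$ be the number of contractible loops, and let $\lambda_\sigma$ be the multicurve that remains when they are erased. Then
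\begin{equation}\label{states}
c(\alpha,\beta;\delta)=\sum_\sigma q^{|\sigma|}\,d^{\,o(\sigma)}K(\lambda_\sigma,\delta).
\end{equation}
If the pair is reduced and has no disc face, then every face meets $\partial\Sigma$. In this case $o(\sigma)=0$ for all $\sigma$, and \eqref{states} has no negative terms.

\subsection{Reduction to two curves}
We call an expression \emph{subtraction-free} if it is built from its arguments and powers of $q$ by sums and products. The next lemma is essentially \cite[section 3]{ArSS}. We include the proof, since its formulas are part of our rule.

\begin{lem}\label{reduction}
The structure constants of any pair are subtraction-free expressions in those of pairs with fewer crossings and those of at most one reduced pair of the same complexity.
\end{lem}

\begin{proof}
A bigon can be removed by an isotopy, and if there are no crossings, then \eqref{CG} applies. So let $(\mu,\nu)$ be in minimal position, with at least one crossing. Isotopic loops of $\mu$, or of $\nu$, have equally many crossings. Hence the components without crossings split off as factors of $\band{\mu}$ and $\band{\nu}$. By Lemma \ref{support}, they can be put back at the end using \eqref{CG}. We may therefore suppose that every component has a crossing.

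\emph{Case 1.} Suppose that $\mu=\mu_1\sqcup\mu_2$, where the two parts are nonempty and have no isotopy class in common. Then
\begin{equation}\label{split}
c(\mu,\nu;\delta)=\sum_\rho c(\mu_2,\nu;\rho)\,c(\mu_1,\rho;\delta).
\end{equation}
By Lemma \ref{support}, all pairs on the right have fewer crossings.

\emph{Case 2.} Suppose that $\mu$ consists of $n\ge2$ copies of a loop $g$, each crossing $\nu$ in $N$ points. Let $\tau$ be any multicurve in minimal position with $g$, with $N$ crossings. Smoothing all of them positively, or all negatively, cuts $\tau$ along $g$ and reglues it with a shift by one strand. The resulting multicurves $\tau^+$ and $\tau^-$ form no bigon with $g$, and the two operations are mutually inverse. Every other state can be isotoped to meet $g$ in fewer than $N$ points. Erasing a loop that crosses $g$ also lowers this number. Therefore
\[
g\band{\tau}=q^N\band{\tau^+}+q^{-N}\band{\tau^-}+D\band{\tau},
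\]
where $D\band{\tau}$ is the sum of the terms $c(g,\tau;\rho)\band{\rho}$ for which the intersection number of $\rho$ and $g$ is less than $N$. In particular, $\tau^\pm$ depend only on the isotopy class of $\tau$.

On the span of these $\band{\tau}$, put $\Theta\band{\tau}=q^N\band{\tau^+}$ and $G_j=\Theta^j+\Theta^{j-2}+\dots+\Theta^{-j}$. The series $G=\sum_jt^jG_j$ is the inverse of $1-t(\Theta+\Theta^{-1})+t^2$, so that $(1-tg+t^2)G=1-tDG$. Multiplying by $\sum_nt^nS_n(g)=(1-tg+t^2)^{-1}$ gives
\begin{equation}\label{cheb}
S_n(g)\band{\nu}=G_n\band{\nu}+\sum_{j=0}^{n-1}S_{n-1-j}(g)\,DG_j\band{\nu}.
\end{equation}
All products on the right involve fewer than $nN$ crossings.

\emph{Case 3.} The same arguments apply to $\nu$, with multiplication on the right. There remains the case of single curves $\alpha,\beta$. No curve lies in a disc face, so discarding the components without crossings has not changed the complexity. Let $\Sigma'$ be the union of the disc faces and a regular neighbourhood of $\alpha\cup\beta$. On $\Sigma'$ the pair is reduced and has the same complexity. A simple loop of $\Sigma'$ that bounds a disc in $\Sigma$ does so in $\Sigma'$, because $\alpha\cup\beta$ is connected and all disc faces belong to $\Sigma'$. Thus \eqref{CG} writes each band of $\Sigma'$ as a sum of bands of $\Sigma$.
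\end{proof}

\section{Unfolding}\label{sect 3}

In this section, $(\alpha,\beta)$ is a reduced pair on $\Sigma$ with at least one disc face.

\subsection{The cyclic cover}
Let $\eta$ be a nonseparating co-oriented curve, disjoint from $\alpha$ and transverse to $\beta$. Intersection with $\eta$ defines a surjection $\chi\colon\pi_1(\Sigma)\to\ZZ$. The corresponding cover $\wh\Sigma$ is a chain of copies $C_i$, $i\in\ZZ$, of the surface cut along $\eta$. We call them \emph{periods} and picture $i$ as increasing from left to right. Let $s$ be the deck transformation with $sC_i=C_{i+1}$, and put
\[
H_j=\bigcup_{i\le j}C_i,\qquad H_\infty=\wh\Sigma.
\]
The period $C_i$ contains one lift $\alpha_i$ of $\alpha$. The full preimage of a diagram $\lambda$ is denoted by $\wh\lambda$.

The crossings divide $\alpha$ into edges, and each edge has two sides. We say that such a side \emph{escapes} if there is a path that starts at its lift on $\alpha_0$, afterwards avoids $\wh\beta$ and all $\alpha_i$ with $i\le0$, and either ends on $\partial\wh\Sigma$ or tends to the right end of $\wh\Sigma$. Since the pair is reduced, a side that does not belong to a disc face escapes by a short path to the boundary.

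\begin{lem}\label{escape}
The curve $\eta$ can be chosen so that some side of a disc face escapes.
\end{lem}

\begin{proof}
\emph{Case 1.} Suppose that a component $R$ of $\Sigma\setminus\beta$ misses $\partial\Sigma$. Then either $\beta$ is a separating loop and is the only boundary of $R$, or $\beta$ is nonseparating and $\Sigma$ is closed of genus at least two. In both cases, $R$ has positive genus and contains two loops with algebraic intersection number $1$. Some nonzero integer combination of them has algebraic intersection number $0$ with $\alpha$. It is therefore represented by simple loops disjoint from $\alpha$. One of these, which we take as $\eta$, has nonzero algebraic intersection number with a loop $\gamma\subset R$. Orient $\gamma$ so that $\chi(\gamma)>0$.

All faces in $R$ are disc faces, so $\gamma$ crosses $\alpha$. A lift of $\gamma$ runs from the left end of $\wh\Sigma$ to the right end. It has a last crossing with $\bigcup_{i\le0}\alpha_i$, say on $\alpha_m$. Applying $s^{-m}$ to the part after this crossing gives the required path.

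\emph{Case 2.} Suppose that every component of $\Sigma\setminus\beta$ meets $\partial\Sigma$. Form a graph with one vertex for each disc face and one further vertex for all other faces together. Its edges are dual to those edges of $\beta$ that border a disc face. There are no bigons, so at most one vertex has degree less than two, and the graph contains a simple cycle. This cycle gives a simple loop or arc $\eta$ disjoint from $\alpha$. It passes through at least one disc face, and through each at most once. If it is an arc, we let its ends run straight from $\beta$ to $\partial\Sigma$.

Take a shortest sequence of faces $F_0,\dots,F_r$ in which consecutive faces share an edge of $\alpha$, the face $F_0$ is a disc face crossed by $\eta$, and $F_r$ meets $\partial\Sigma$. Such a sequence exists by the assumption of this case. By minimality, $F_1,\dots,F_{r-1}$ are disjoint from $\eta$. In $F_0$, the curve $\eta$ joins two different sides on $\beta$. It therefore separates the side leading to $F_1$ from another side $e$ on $\alpha$. Joining these two sides across $F_0$ and returning along $\alpha$ gives a loop that crosses $\eta$ once, so $\eta$ is nonseparating.

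Now go from $e$ through $F_0,\dots,F_r$ to $\partial\Sigma$, crossing $\eta$ exactly once, and co-orient $\eta$ along this path. The lift that starts on $\alpha_0$ enters $C_1$ before it meets a lift of $\alpha$ again, and it stays in $C_1$. Thus $e$ escapes.
\end{proof}

From now on, $\eta$ is chosen as in Lemma \ref{escape}.

\subsection{Interfaces}
Fix a multicurve $\delta$, transverse to $\eta$, with the same endpoints as $\alpha\cup\beta$. Consider a diagram that agrees with $\wh\delta$ far to the left. A component is a \emph{turnback} if both of its ends go to the left and, in the universal cover, its two ends lie on parallel lifts of $\delta$.

\begin{defn}
Let $-1\le j\le\infty$. A \emph{$j$-interface} is a properly embedded one-manifold in $H_j$ such that
\begin{itemize}
\item[(i)] it agrees with $\wh\delta$ far to the left and, if $j=\infty$, with $\wh\beta$ far to the right;
\item[(ii)] its endpoints are those of $\wh\beta\cap H_j$ and those of the $\alpha_i$ with $i<0$;
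\item[(iii)] it has no contractible loop and no turnback.
\end{itemize}
Interfaces are considered up to compactly supported isotopy fixing the boundary.
\end{defn}

The band $\band{U}$ of an interface is formed by applying the polynomials $S_m$ to its closed components. Each computation that we perform on it involves finitely many crossings, loops and isotopies. It can thus be carried out in a compact union of consecutive periods, and the result does not depend on this union once it is large enough. In particular, $c(\alpha_0,U;U')$ is a structure constant of a compact surface with nonempty boundary.

For $j\ge0$, we call a $j$-interface \emph{carried} if, for every $n$, it has a representative inside the union of $H_{-n}$, $\wh\beta$ and arbitrarily thin neighbourhoods of the $\alpha_i$ with $i<0$.

\begin{lem}\label{smaller}
A carried interface $Q$ has a representative such that the pair $(\alpha_0,Q)$ has smaller complexity than $(\alpha,\beta)$ in every sufficiently large compact union of consecutive periods.
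\end{lem}

\begin{proof}
Choose a path for each escaping side. These paths miss $H_{-n}$ for large $n$, so $Q$ has a representative that is disjoint from all of them and meets $\alpha_0$ only in points of $\wh\beta$. If one of these crossing points is absent, then $k$ has decreased. Otherwise, the edges of $\alpha_0$ correspond to those of $\alpha$. Every escaping side is joined to the boundary of the compact surface, and so does not belong to a disc face. By Lemma \ref{escape} and the observation before it, $f$ has decreased.
\end{proof}

\subsection{The interfaces of a state}
Let $\sigma$ be a state with $K(\lambda_\sigma,\delta)\ne0$. Write $m_g$ and $n_g$ for the multiplicities of a class $g$ in $\lambda_\sigma$ and $\delta$. The diagram $\Lambda=\wh\sigma\cap H_{-1}$ consists of loops, compact arcs and rays. A loop of $\sigma$ with $\chi=0$ lifts to loops. A loop with $\chi\neq0$ lifts to lines, each of which contains exactly one ray of $\Lambda$. The rays that lie in the same lift of the annulus of a class $g$ form a \emph{bundle} of $m_g$ rays.

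Let $\calp(\sigma,\delta)$ be the finite set of $(-1)$-interfaces obtained from $\Lambda$ as follows.
\begin{itemize}
\item[(a)] Erase the contractible loops.
\item[(b)] For each class $g$ with $\chi(g)\ne0$, choose a link pattern on $m_g$ points with $n_g$ free points. In every bundle over $g$, cut off the matched rays far to the left and join them in pairs according to this pattern.
\item[(c)] For each class $g$ with $\chi(g)=0$ and each lift of this class, keep $n_g$ loops if all $m_g$ copies lie in $\Lambda$. For the finitely many lifts of which only some copies lie in $\Lambda$, keep any number of these.
\end{itemize}
Far to the left, the result is the lift of a multicurve isotopic to $\delta$, and we use this isotopy to make it agree with $\wh\delta$ there.

\begin{defn}\label{def U}
For every such $\sigma$ and every $P\in\calp(\sigma,\delta)$, attach to $\band{P}$ the part of $\wh\beta$ to the right of $H_{-1}$, erase the contractible loops, and expand in bands using \eqref{CG}. Let $\calu(\delta)$ be the set of $\infty$-interfaces that occur.
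\end{defn}

This is a finite set, and it is taken without multiplicities. Its elements are carried, because the joins in (b) and the final isotopy can be placed arbitrarily far to the left.

\begin{thm}[Unfolding formula]\label{unfolding}
Suppose that all pairs of smaller complexity than $(\alpha,\beta)$, on all surfaces, are positive. Then
\begin{equation}\label{unfold}
c(\alpha,\beta;\delta)=\sum_{U\in\calu(\delta)}c(\alpha_0,U;sU).
\end{equation}
\end{thm}

We prove this in section \ref{sect 6}. The hypothesis serves only for the induction, since Theorem \ref{main} will show that it always holds.

\begin{example}\label{ex}
Let $\alpha$ and $\beta$ be loops that cross twice on the torus with one hole. One face is a square, and the other contains the hole. The four states give
\[
\alpha\beta=q^2a^2+q^{-2}b^2+\partial+d,
\]
where $a,b$ are nonseparating loops and $\partial$ is parallel to the boundary. Let $\eta$ be the arc through the square that is disjoint from $\alpha$.

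Three states contribute to $\delta=\emptyset$ in \eqref{states}, with coefficients $q^2$, $q^{-2}$ and $d$. All three give the same interface $U$, in which the two lifts of $\beta$ are joined across the square between $\alpha_{-1}$ and $\alpha_0$. This interface can be isotoped off $\alpha_0$, so $\alpha_0\band{U}=\band{\alpha_0\sqcup U}$ and $c(\alpha_0,U;sU)=0$. Each of $\delta=a^2,b^2,\partial$ has one interface, contributing $q^2$, $q^{-2}$ and $1$, respectively. We obtain
\[
\alpha\beta=q^2S_2(a)+q^{-2}S_2(b)+\partial
\]
with no cancellation. If the hole is filled, then $\partial$ becomes $d$, in agreement with \cite{FG}. Thus the band basis of the closed torus is not positive.
\end{example}

\section{Complete resolutions}\label{sect 4}

We now assign one subtraction-free formula to each pair. All auxiliary choices, such as that of $\eta$, are fixed arbitrarily.
\begin{itemize}
\item[(R1)] For a pair that is not reduced, use Lemma \ref{reduction}, that is, \eqref{CG}, \eqref{split} and \eqref{cheb}.
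\item[(R2)] For a reduced pair with a disc face, use \eqref{unfold}.
\item[(R3)] For a reduced pair with no disc face, use \eqref{states}, where now $o(\sigma)=0$.
\end{itemize}

\begin{defn}\label{def res}
The graded set $\Res(\mu,\nu;\delta)$ of \emph{complete resolutions of shape $\delta$} is defined recursively by reading (R1)--(R3) as operations on sets. A structure constant stands for its set of complete resolutions, and $K(m,n)$ for its set of link patterns, in degree $0$. A sum stands for a disjoint union, a product for a Cartesian product with degrees added, and $q^m$ for one element of degree $m$.
\end{defn}

\begin{thm}\label{main}
Let $\Sigma$ be a compact connected oriented surface other than the closed torus. For every pair $(\mu,\nu)$ of multicurves on $\Sigma$, the recursion of Definition \ref{def res} terminates, and
\[
\band{\mu}\band{\nu}=\sum_\delta\ \sum_{w\in\Res(\mu,\nu;\delta)}q^{\deg w}\,\band{\delta}.
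\]
\end{thm}

\begin{proof}
We use induction on the complexity, for all surfaces at once. Among the pairs of one complexity, we treat the reduced ones first.

For a reduced pair with no disc face, the statement is \eqref{states}. Consider a reduced pair with a disc face. By induction, the statement holds for all pairs of smaller complexity, and so these pairs are positive. Hence Theorem \ref{unfolding} applies. By Lemma \ref{smaller}, the pairs $(\alpha_0,U)$ in \eqref{unfold} have smaller complexity, and the statement follows. Finally, Lemma \ref{reduction} expresses any other pair through pairs that have already been treated.
\end{proof}

\begin{remark}
Every band is a sum of bracelets, so the theorem shows that a product of two simple loops is positive in the bracelet basis. By \cite[Theorem A]{ArSS}, this implies that all structure constants of the bracelet basis of closed multicurves lie in $\NN[q^{\pm1}]$. Thus Theorem \ref{main} can replace \cite{Qu} in the proof of Thurston's conjecture.
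\end{remark}

\section{Products of cluster variables}\label{sect 5}

Let $(\Sigma,M)$ be an unpunctured marked surface as in \cite{CS}.

\subsection{The triangular basis}
In Muller's skein algebra of $(\Sigma,M)$ \cite{Mu}, several strands may end at one marked point. Changing their height order there multiplies a diagram by a power of $q^{1/2}$, and a contractible arc is zero. After the boundary segments are inverted, this algebra contains the quantum cluster algebra, and its bands form the common triangular basis \cite[Theorem 1.3]{QS}. Boundary segments multiply bands to bands, up to a power of $q^{1/2}$, so it suffices to consider nonnegative powers of them.

Given two multicurves of $(\Sigma,M)$ in transverse position, spread their ends along the boundary near each marked point without creating crossings. This gives a pair in the sense of section \ref{sect 2}, and hence sets of complete resolutions.

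\begin{cor}\label{quantum}
In the skein algebra of $(\Sigma,M)$, we have
\[
\band{\mu}\band{\nu}=q^{e/2}\sum_\delta\ \sum_{w\in\Res(\mu,\nu;\delta)}q^{\deg w}\band{\delta}.
\]
Here the ends of each $\delta$ are moved back to the marked points, and $\delta$ is omitted if this creates a contractible arc. The factor $q^{e/2}$ is the one that arises from putting the ends of $\mu$ and $\nu$ at equal heights.
\end{cor}

\begin{proof}
Moving the ends back to the marked points, all at the same height, respects the skein relations. It sends a band to a band, or to zero if a contractible arc appears. Apply this map to Theorem \ref{main}.
\end{proof}

\subsection{Perfect matchings}
Now let $q^{1/2}=1$ and fix a triangulation $T$. We assign a variable $x_\tau$ to each arc of $T$ and to each boundary segment. For a disjoint union $\calg$ of snake graphs and band graphs, $\Match\calg$ is its set of perfect matchings, where on band graphs only the good matchings of \cite{MSW2} are allowed. As in \cite{CS}, $x(P)$ and $y(P)$ are the weight and the height monomial of a matching, and $x(\calg)$ is the product of the variables labelling the tiles.

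The Laurent expansion of an arc, a loop or a bracelet with graph $\calg$ is $\sum_Px(P)/x(\calg)$ \cite{MSW,MSW2,MW}. The $n$-th bracelet of a loop $g$ equals $T_n(g)$, where $T_n(t+t^{-1})=t^n+t^{-n}$. Moreover $S_n=T_n+T_{n-2}+\cdots$, with last term $T_1$ or $1$.

Let $\gamma_1,\dots,\gamma_r$ be arcs or simple noncontractible loops, with any number of crossings, and let $\calg$ be the disjoint union of their graphs. Apply Corollary \ref{quantum} $r-1$ times, and then expand each $S_n$ as above. Let $W$ be the resulting set of terms. Each $w\in W$ determines a compatible collection of arcs, boundary segments and bracelets. Let $\calg_w$ be the disjoint union of their graphs.

\begin{cor}\label{bijection}
There are a bijection
\[
\varphi\colon\Match\calg\longrightarrow\bigsqcup_{w\in W}\Match\calg_w
\]
and monomials $y_w$ such that, whenever $\varphi(P)\in\Match\calg_w$,
\[
\frac{x(P)}{x(\calg)}=\frac{x(\varphi(P))}{x(\calg_w)}\qquad\text{and}\qquad y(P)=y_w\,y(\varphi(P)).
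\]
\end{cor}

\begin{proof}
By Corollary \ref{quantum}, the Laurent monomials of the two sets have the same sum. Every term has coefficient $1$, so there is a bijection satisfying the first identity.

Let $\hat y_\tau$ be the Laurent monomial given by the column of $\tau$ in the extended exchange matrix. The substitution $y_\tau\mapsto\hat y_\tau$ sends $y(P)$ to $x(P)/x(P_-)$, where $P_-$ is the minimal matching \cite{MSW2}. It is injective on Laurent monomials, because the matrix has full rank when the boundary segments are included \cite{Mu}. The first identity therefore shows that $y(P)/y(\varphi(P))$ depends only on $w$. Taking $\varphi(P)$ minimal shows that its exponents are nonnegative.
\end{proof}

\begin{remark}
For two arcs that cross once, the recursion ends with the two states in (R3), and we obtain a bijection \eqref{eq CS}. In general, the set $W$ and the graphs $\calg_w$ are constructed explicitly, but $\varphi$ is obtained by comparing coefficients. We do not give a switching procedure on matchings like the one in \cite{CS}.
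\end{remark}

\section{Proof of the unfolding formula}\label{sect 6}

We keep the notation and the hypothesis of Theorem \ref{unfolding}. The plan is to write $c(\alpha,\beta;\delta)$ as a trace over $(-1)$-interfaces, and then to move the right boundary away from $\alpha_0$ one period at a time.

\subsection{Two operators}
For $-1\le j<\infty$, let $V_j$ be the free $\ZZ[q^{\pm1}]$-module on the bands of $j$-interfaces. Define
\begin{align*}
B&\colon V_j\to V_{j+1},& B\band{P}&=\band{P}\cup(\wh\beta\cap C_{j+1}),\\
A&\colon V_{j+1}\to V_j,& A\band{Q}&=s^{-1}\bigl(\alpha_0\band{Q}\bigr).
\end{align*}
The right hand sides are expanded in bands, and terms with a turnback are set to zero. This convention is compatible with composition. Indeed, a turnback bounds a disc together with a short segment joining its two ends far to the left. It can therefore be pushed out of any compact set, and it survives in every term of every later product.

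Attaching a period on the right commutes with multiplication by $\alpha_0$, and $\wh\beta$ is invariant under $s$. Hence
\begin{equation}\label{commute}
AB=BA\quad\text{on }V_j\text{ for }j\ge0.
\end{equation}
The operator $B$ creates no crossings. Thus, by \eqref{CG},
\begin{equation}\label{sign}
B\band{P}=d^{\,r}\sum_Qb_Q\band{Q}\quad\text{with }b_Q\in\NN,
\end{equation}
where $r$ is the number of contractible loops that have been closed. Both $r$ and the nonclosed components of $Q$ depend only on the nonclosed components of $P$.

If an endomorphism of $V_j$ has finitely many nonzero diagonal entries, we call their sum its \emph{trace}.

\subsection{The trace of a state}
For a state $\sigma$, let $Z_\sigma$ be the endomorphism of $V_{-1}$ that attaches $\wh\sigma\cap C_0$ and then applies $s^{-1}$. Smoothing the crossings in $C_0$ gives
\begin{equation}\label{transfer}
AB=\sum_\sigma q^{|\sigma|}Z_\sigma\quad\text{on }V_{-1}.
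\end{equation}

\begin{lem}\label{trace}
If $K(\lambda_\sigma,\delta)=0$, all diagonal entries of $Z_\sigma$ vanish. Otherwise, they vanish outside $\calp(\sigma,\delta)$. In both cases
\[
\Tr Z_\sigma=d^{\,o(\sigma)}K(\lambda_\sigma,\delta).
\]
\end{lem}

\begin{proof}
Let $\Lambda=\wh\sigma\cap H_{-1}$. Suppose that $P$ has a nonzero diagonal entry, and let $P^\circ$ be the union of its nonclosed components. For $n\ge1$, let $P^{(n)}$ be the nonclosed part of the diagram that agrees with $\Lambda$ in the last $n$ periods and with $s^{-n}P^\circ$ to the left of them. Then $P^{(1)}$ is isotopic to $P^\circ$. By iteration, so is every $P^{(n)}$. We first determine $P^\circ$, and then the loops of $P$.

\emph{Step 1: lines.} Only finitely many components of $P^\circ$ have both ends on the left, and $s^{-1}$ permutes their isotopy classes. Suppose that there is one. Some nontrivial power of $s$ preserves its class and each of its ends. Lifting the isotopy to the universal cover, we find a deck transformation $h$ with $\chi(h)\neq0$ that preserves the two lifts of $\delta$ on which a lift of the component ends. The component is then a turnback, which is excluded. So every component of $P^\circ$ has an endpoint.

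\emph{Step 2: arcs and rays.} Each compact arc of $\Lambda$ belongs to $P^{(n)}$ for large $n$. Up to isotopy, it therefore belongs to $P^\circ$. The remaining endpoints of $P^\circ$ are the starting points of the rays of $\Lambda$.

Choose $n$ divisible by all nonzero values of $\chi$ on the loops of $\sigma$, so that $s^{-n}$ preserves every line of $\wh\sigma$. We work in the universal cover of $\Sigma$. Let $e$ be a lift of the starting point of a ray, and let $\ell_e$ be the lift of $\sigma$ through $e$. Let $h_e$ be the deck transformation that preserves $\ell_e$ and satisfies $\chi(h_e)=-n$. The segment of $\ell_e$ from $e$ to $h_ee$ covers a path made of pieces of $\Lambda$ in the last $n$ periods and of compact arcs of $s^{-n}\Lambda$. Up to homotopy, this path is part of $P^{(n)}$.

Let $u$ be the lift at $e$ of a component of $P^\circ$. The corresponding lift for $P^{(n)}$ runs from $e$ to $h_ee$ and continues along $h_eu$. It must have the same end as $u$. There are two possibilities.
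\begin{itemize}
\item The path $u$ ends at another lifted starting point $e'$. Then the second lift continues from $h_ee'$ to $h_eh_{e'}^{-1}e'$, and so $h_e=h_{e'}$. Thus $\ell_e$ and $\ell_{e'}$ are parallel. The two rays belong to one bundle, and the component is homotopic to the arc that runs along the first ray, crosses the bundle, and returns along the second.
\item The path $u$ ends on a lift of a loop of $\delta$. Then $h_e$ preserves this lift, which is therefore parallel to $\ell_e$. Up to homotopy, the component follows the ray of $\Lambda$ and passes, far to the left, to a parallel strand of $\wh\delta$.
\end{itemize}
Hence $P^\circ$ defines a partial matching on each bundle. It is a link pattern: otherwise two of the paths just described would have lifts that cross exactly once, and they could not be made disjoint. Disjointness also forces the free rays to meet the strands of $\wh\delta$ in order. So the patterns determine $P^\circ$.

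By Step 1, every ray of $\wh\delta$ is used by a free ray. Each pattern over $g$ thus has $n_g$ free points, and every class of $\delta$ with $\chi\ne0$ occurs in $\lambda_\sigma$. Comparing compact arcs far to the left shows that $\delta$ and $\lambda_\sigma$ have the same arcs. Finally, $s$ permutes the bundles over $g$ transitively. A diagram of the form just found is therefore isotopic to its own $P^{(1)}$ if and only if, for each $g$, all bundles over $g$ carry the same pattern. These are the choices in (b), and their number is
\begin{equation}\label{count1}
\prod_{\chi(g)\ne0}K(m_g,n_g).
\end{equation}

\emph{Step 3: loops.} Attach $\wh\sigma\cap C_0$ to such a diagram $P^\circ$. From the starting point of a ray, the diagram follows a line of $\wh\sigma$ to the right boundary of $C_0$. Consequently, the new loops are exactly the loops of $\wh\sigma$ that lie in $H_0$ but not in $H_{-1}$. There is one for each loop of $\sigma$ with $\chi=0$. The contractible ones contribute the factor $d^{\,o(\sigma)}$.

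The group generated by $s$ acts freely on the isotopy classes of noncontractible loops in $\wh\Sigma$. Otherwise a nontrivial element of $\ker\chi$ would commute with an element outside $\ker\chi$, contrary to $(*)$. Fix an orbit $g_i=s^ig_0$, $i\in\ZZ$, lying over a class $g$ of $\Sigma$. Let $p_i$ be the multiplicity of $g_i$ in $P$, and let $a_i$ be its multiplicity among the new loops. Then
\[
\sum_ia_i=m_g,\qquad p_i=0\ \text{ for }i\gg0,\qquad p_i=n_g\ \text{ for }i\ll0,
\]
where $m_g$ or $n_g$ is $0$ if $g$ does not occur in $\lambda_\sigma$ or $\delta$. Write $[F:S_p]$ for the coefficient of $S_p$ in a polynomial $F$. The orbit contributes the factor $\prod_i[z^{a_i}S_{p_i}:S_{p_{i-1}}]$ to the diagonal entry, and
\begin{equation}\label{count2}
\sum_{(p_i)}\ \prod_i\,[z^{a_i}S_{p_i}:S_{p_{i-1}}]=[z^{m_g}:S_{n_g}]=K(m_g,n_g).
\end{equation}
In a nonzero term we have $p_i\le\sum_{l>i}a_l$, and this bound is the number of copies of $g_i$ in $\Lambda$. If all $m_g$ copies lie in $\Lambda$, then $a_l=0$ for $l\le i$, and so $p_i=n_g$. Thus every nonzero term of \eqref{count2} is one of the choices in (c), and in particular it is realized by an interface.

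We have shown that a nonzero diagonal entry forces $K(\lambda_\sigma,\delta)\neq0$ and $P\in\calp(\sigma,\delta)$. Multiplying $d^{\,o(\sigma)}$, \eqref{count1} and the factors \eqref{count2} gives the trace.
\end{proof}

Let $F_j$ be the set of $j$-interfaces at which $AB$ has a nonzero diagonal entry. By \eqref{states}, \eqref{transfer} and Lemma \ref{trace},
\begin{equation}\label{start}
F_{-1}\subseteq\bigcup_\sigma\calp(\sigma,\delta)\qquad\text{and}\qquad\Tr(AB\,|\,V_{-1})=c(\alpha,\beta;\delta).
\end{equation}

\subsection{Moving the boundary}
The modules $V_j$ may have infinite rank, so the identity $\Tr AB=\Tr BA$ needs an argument. This is where the positivity hypothesis enters.

\begin{lem}\label{move}
Let $j\ge-1$, and suppose that $F_j$ is finite. Then every element of $F_{j+1}$ occurs in $B\band{P}$ for some $P\in F_j$. In particular $F_{j+1}$ is finite, and
\[
\Tr(AB\,|\,V_{j+1})=\Tr(AB\,|\,V_j).
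\]
\end{lem}

\begin{proof}
Write $B_{QP}$ for the coefficient of $\band{Q}$ in $B\band{P}$, and $A_{PQ}$ for that of $\band{P}$ in $A\band{Q}$. Let $\Pi$ be the set of all $(P,Q)$, with $P$ a $j$-interface and $Q$ a $(j+1)$-interface, such that $A_{PQ}B_{QP}\neq0$.

We claim that $Q$ is carried for all $(P,Q)\in\Pi$. Start with any representative $Q_0$ of $Q$. By Lemma \ref{support}, $P$ has a representative in the union of $s^{-1}Q_0$ and a thin neighbourhood of $\alpha_{-1}$. Attaching a period of $\wh\beta$ and erasing some loops gives a new representative of $Q$. After $n$ repetitions, we have a representative in the union of $s^{-n}Q_0$, $\wh\beta$ and thin neighbourhoods of $\alpha_{-n},\dots,\alpha_{-1}$. Since $s^{-n}Q_0\subset H_{j+1-n}$, the claim follows.

By Lemma \ref{smaller} and the hypothesis, $A_{PQ}\in\NN[q^{\pm1}]$ for all $(P,Q)\in\Pi$. Together with \eqref{sign}, this shows that there is no cancellation in the diagonal entry $\sum_QA_{PQ}B_{QP}$ of $AB$ at $P$. Hence $(P,Q)\in\Pi$ implies $P\in F_j$. Each $B\band{P}$ has finitely many terms, so $\Pi$ is finite.

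By \eqref{commute}, the diagonal entry of $AB$ at a $(j+1)$-interface $Q$ is $\sum_PB_{QP}A_{PQ}$. It vanishes unless $Q$ appears in $\Pi$, which proves the first assertion. Both traces equal the finite sum $\sum_{(P,Q)\in\Pi}A_{PQ}B_{QP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unfolding}]
By \eqref{start} and Lemma \ref{move}, we have
\[
c(\alpha,\beta;\delta)=\Tr(AB\,|\,V_j)\quad\text{for all }j\ge-1.
\]
Moreover, by Lemma \ref{move} and \eqref{sign}, every element of $F_j$ occurs in $B^{j+1}\band{P}$ for some $P\in F_{-1}$.

Attach to one of these finitely many $P$ the part of $\wh\beta$ to the right of $H_{-1}$. Only finitely many components pass from $H_{-1}$ into $C_0$. Hence the only loops that are closed far to the right are lifts of $\beta$. As in Step 3 above, these lifts are pairwise nonisotopic, and those far enough to the right are not isotopic to any other loop of the diagram.

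Fix a representative of each $U\in\calu(\delta)$, and let $U_j=U\cap H_j$. By the preceding paragraph and Definition \ref{def U}, the following hold for all large $j$. Every element of $F_j$ is of the form $U_j$, the interfaces $U_j$ are distinct, and $B\band{U_j}=\band{U_{j+1}}$. The diagonal entry of $AB$ at $U_j$ is thus the coefficient of $\band{sU_j}$ in $\alpha_0\band{U_{j+1}}$. Since $sU_j=sU\cap H_{j+1}$, this coefficient equals $c(\alpha_0,U;sU)$ for large $j$. Summing over $U\in\calu(\delta)$ gives \eqref{unfold}.
\end{proof}

\end{document}
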